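\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Symplectic circle actions on formal manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,\omega)$ be a closed symplectic manifold which is formal in the sense of rational homotopy theory. We first prove that a symplectic circle action on $M$ has a fixed point if and only if its orbits are null-homologous over $\R$. We also compute the total Betti number of the fixed point set from the cup product with the flux class. Secondly, we prove that Frankel's theorem fails for formal manifolds in every even dimension at least six, both for semifree actions and for actions with isolated fixed points. The $6$-dimensional semifree example satisfies the hard Lefschetz property in every degree except one.
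\end{abstract}
\maketitle

\section{Introduction}

Consider a symplectic $S^1$-action on a closed connected symplectic manifold $(M^{2n},\omega)$, generated by a vector field $X$. The action is Hamiltonian when its \emph{flux class} $a=[i_X\omega]\in H^1(M,\R)$ vanishes. A Hamiltonian action has a fixed point, and an action with a fixed point has null-homologous orbits. On a K\"ahler manifold both implications can be reversed.

\begin{theorem}[\cite{F,O}]\label{frankel}
If $(M,\omega)$ is K\"ahler, then the following are equivalent.
\begin{itemize}
\item[(H)] The action is Hamiltonian.
\item[(F)] The action has a fixed point.
\item[(N)] The orbits are zero in $H_1(M,\R)$.
\end{itemize}
\end{theorem}

Neither converse holds in general. McDuff \cite{MD} showed that (F) implies (H) in dimension four but not in dimension six. Tolman \cite{T} found a counterexample with isolated fixed points; see also \cite{JT}. Kotschick \cite{Ko} constructed free symplectic actions with contractible orbits, so (N) does not imply (F). The examples of Tolman and Kotschick answer two questions of McDuff and Salamon \cite{McS}. In the positive direction, Cho, Hwang and Suh \cite{CHS} proved that (F) implies (H) in dimension six when the reduced spaces have $b_2^+=1$. A recent account of such results is given in \cite{HK}.

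It is natural to ask which topological properties of K\"ahler manifolds are responsible for Theorem~\ref{frankel}. The two basic ones are the hard Lefschetz property and formality \cite{DGMS}. For symplectic manifolds neither implies the other; see \cite{Ca}. The role of the first is well understood: Theorem~\ref{frankel} holds as soon as $[\omega]^{n-1}:H^1(M,\R)\to H^{2n-1}(M,\R)$ is an isomorphism \cite{O,LO}. In this paper we determine the role of the second.

We write $b(\,\cdot\,)$ for the sum of the real Betti numbers, and $\rank(a)$ for the rank of the cup product with $a$ on $H^*(M,\R)$.

\begin{theorem}\label{main1}
Let $(M,\omega)$ be a closed connected formal symplectic manifold with a symplectic $S^1$-action of flux class $a$. Then the action has a fixed point if and only if its orbits are zero in $H_1(M,\R)$. Moreover,
\[
b(M^{S^1})=b(M)-2\rank(a),
\]
and the spectral sequence of the Borel fibration degenerates at $E_3$.
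\end{theorem}

In particular, a closed manifold with a free symplectic circle action with contractible orbits is never formal. For tori we obtain the following.

\begin{corollary}\label{torus}
Let a torus $T$ act symplectically on a closed connected formal symplectic manifold $M$. Then the smallest dimension of an orbit equals the rank of the orbit map $H_1(T,\R)\to H_1(M,\R)$. If the action is locally free, then $b(M)\ge 2^{\dim T}$.
\end{corollary}

The other half of Theorem~\ref{frankel} does not follow from formality.

\begin{theorem}\label{main2}
There are closed connected formal symplectic $6$-manifolds $M_1$ and $M_2$, each with a non-Hamiltonian symplectic $S^1$-action, with the following properties.
\begin{itemize}
\item[(i)] The action on $M_1$ is semifree and fixes exactly two surfaces. The map $[\omega]:H^2(M_1,\R)\to H^4(M_1,\R)$ is an isomorphism.
\item[(ii)] The action on $M_2$ has exactly $64$ fixed points.
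\end{itemize}
\end{theorem}

Products with rotating $2$-spheres give formal examples in every dimension $2n\ge6$, which are again semifree or have isolated fixed points. By McDuff's theorem there are none in lower dimensions. Part (i) shows that the Lefschetz condition in degree one cannot be replaced by formality together with the Lefschetz condition in all other degrees.

Relations between non-Hamiltonian symmetry and Massey products were found earlier by Fern\'andez, Gray and Morgan \cite{FGM} for particular free actions, and by K\k{e}dra \cite{Ke} in the study of flux groups. The derivation of $H^*(M)$ used in the proof of Theorem~\ref{main1} appears in \cite{LO}. We compare its rank with $\rank(a)$ and then apply Novikov theory. The examples follow McDuff's method of gluing Hamiltonian pieces. The use of K3 surfaces as reduced spaces goes back to \cite{Ko,T}. The piece from which $M_2$ is built is a version of Tolman's construction with Kummer surfaces \cite{T}; see also \cite{TWa}. What is new in Theorem~\ref{main2} is that the closed manifolds are formal.

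We do not settle the converse problem, raised by Karshon, of whether a Hamiltonian circle action with isolated fixed points forces the hard Lefschetz property. See \cite{C} for recent work on it.

Section~\ref{background} collects the facts we need on formality and Novikov numbers, and Section~\ref{k3} those on K3 surfaces. Theorem~\ref{main1} is proved in Section~\ref{proof1}. In Section~\ref{doubles} we give a criterion for the double of a Hamiltonian piece to be formal. Section~\ref{examples} constructs the pieces and completes the proof of Theorem~\ref{main2}.

\begin{remark}
We take $S^1=\R/\Z$, and a moment map $\mu$ satisfies $i_X\omega=d\mu$. A connection form is an invariant $1$-form $\alpha$ with $\alpha(X)=1$. Cohomology has real coefficients unless we say otherwise.
\end{remark}

\section{Background}\label{background}

A connected manifold $M$ has a minimal model $(\Lambda V,d)\to\Omega^*(M)$. It is called \emph{formal} if there is also a quasi-isomorphism $(\Lambda V,d)\to(H^*(M),0)$ of differential graded algebras. No condition is placed on $\pi_1(M)$. A product of formal manifolds is formal.

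Following \cite{FM}, we call $M$ \emph{$s$-formal} if the generators can be chosen so that $V^i=C^i\oplus N^i$ for $i\le s$, with the following properties. The differential vanishes on $C^i$ and is injective on $N^i$. Every closed element of the ideal of $\Lambda V^{\le s}$ generated by the $N^i$ is exact in $\Lambda V$.

\begin{theorem}[{\cite[Theorem 3.1]{FM}}]\label{FM}
A closed connected orientable manifold of dimension $2n$ or $2n-1$ is formal if and only if it is $(n-1)$-formal.
\end{theorem}

Let $\eta$ be a closed $1$-form on a closed manifold $M$, and put $a=[\eta]$. The complex $(\Omega^*(M),d+s\eta\wedge)$ computes the cohomology of the local system with monodromy $\exp(-s\int\eta)$. This cohomology is also computed by a finite cellular complex whose matrices are entire functions of $s$. Its total dimension is therefore constant for $s$ outside a discrete set. We denote this constant, the total Novikov number of $a$, by $\beta(a)$.

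\begin{theorem}[Novikov--Bott inequality, \cite{BF}]\label{NB}
Suppose that $\eta$ is locally the differential of a Morse--Bott function, with zero set $Z$, and that the negative normal bundles of $Z$ are orientable. Then $\beta(a)\le b(Z)$. The set $Z$ may be empty.
\end{theorem}

For a symplectic circle action this applies to $\eta=i_X\omega$. Its zero set is $M^{S^1}$, and the negative normal bundles are complex.

The next lemma is known, as the degeneration of Novikov's spectral sequence of Massey products; see \cite{Fa}. We include the short proof.

\begin{lemma}\label{novikov}
If $M$ is closed and formal, then $\beta(a)=b(M)-2\rank(a)$ for every $a\in H^1(M)$.
\end{lemma}

\begin{proof}
Choose quasi-isomorphisms $\Omega^*(M)\leftarrow\Lambda V\to H^*(M)$ which induce the same map on cohomology. Choose a cocycle in $V^1$ representing $a$, and let $\eta$ be its image in $\Omega^*(M)$. Adjoin a formal variable $s$ and twist the three differentials by $s$ times this element and its images. The two maps remain chain maps. They are quasi-isomorphisms modulo $s$, hence modulo every power of $s$, and hence over $\R[[s]]$.

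By the cellular description, the cohomology of $(\Omega^*(M)[[s]],d+s\eta\wedge)$ has rank $\beta(a)$ over $\R[[s]]$. The cohomology of $(H^*(M)[[s]],sa)$ has rank $b(M)-2\rank(a)$.
\end{proof}

We shall also use the standard description of a Hamiltonian piece without fixed points; compare \cite{MD,McS}.

\begin{lemma}\label{regular}
Let $S^1$ act locally freely on a closed manifold $Y$, with a connection form $\alpha$. Let $\{\rho_t\}_{t\in I}$ be a smooth family of closed basic $2$-forms such that $\frac{d}{dt}[\rho_t]=-[d\alpha]$ in basic cohomology. Then there is a smooth family of connection forms $\alpha_t$ with $d\alpha_t=-\partial_t\rho_t$. It can be chosen to extend any such families given near the ends of $I$. The form
\[
\rho=\rho_t+\alpha_t\wedge dt
\]
on $Y\times I$ is closed and invariant, and $i_X\rho=dt$. It is non-degenerate exactly where $\rho_t$ is non-degenerate on $Y/S^1$.
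\end{lemma}

\begin{proof}
The forms $\partial_t\rho_t+d\alpha$ have a smooth family of basic primitives, which we subtract from $\alpha$. For each $t$ the solutions form an affine space, so solutions can be patched by a partition of unity on $I$. The remaining statements follow by direct computation.
\end{proof}

\section{K3 surfaces}\label{k3}

Our reduced spaces will be K3 surfaces, possibly with nodes, which we regard as orbifold points $\C^2/\{\pm1\}$. Such a surface has a nowhere vanishing holomorphic $2$-form in the orbifold sense. Let $\sigma$ be its real part. If $\kappa$ is a K\"ahler form, then $\kappa\wedge\sigma=0$, and so
\begin{equation}\label{square}
(t\kappa+c\sigma)^2=t^2\kappa^2+c^2\sigma^2>0\qquad\text{for }(t,c)\ne(0,0).
\end{equation}
Thus the K\"ahler part of a symplectic form can pass through zero.

We recall the classical geometry of the Kummer quartic; see \cite[Section 10.3]{Do}. Let $Q\subset\C P^3$ be the Kummer surface of the Jacobian of a genus two curve, and let $K\to Q$ be its minimal resolution. Then $K$ is a K3 surface. Denote by $L$ the pull-back of the hyperplane class and by $E_1,\dots,E_{16}$ the exceptional $(-2)$-curves. The class $E=\sum E_j$ is divisible by two in $\operatorname{Pic}(K)$.

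Sixteen planes meet $Q$ in double conics. Each of these conics contains six nodes, and each node lies on six of them. Their proper transforms $T_1,\dots,T_{16}$ are disjoint $(-2)$-curves, and $2T_j$ is $L$ minus the sum of six of the $E_i$. Hence $T=\sum T_j$ equals $8L-3E$. The Gauss map $K\to Q^*$ onto the dual quartic contracts the curves $T_j$ to nodes and is an isomorphism elsewhere. It pulls the hyperplane class back to $L^*=3L-E$.

Put $v=L-\frac12E\in\operatorname{Pic}(K)$. Since $L^2=4$, we obtain
\begin{equation}\label{kummer}
v\cdot E_j=1,\quad v\cdot T_j=-1,\quad v+\tfrac12E=L,\quad -v+\tfrac12T=L^*,\quad L+2v=L^*.
\end{equation}

\begin{lemma}\label{span}
The classes $v,E_1,\dots,E_{16}$ and the classes $v,T_1,\dots,T_{16}$ span the same subspace of $H^2(K)$.
\end{lemma}

\begin{proof}
The first span is that of $L$ and the $E_j$. It has dimension $17$ and contains every $T_j$. The $T_j$ are linearly independent and orthogonal to $L^*$, whereas $v\cdot L^*=-4$. So the second span also has dimension $17$.
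\end{proof}

\section{Proof of Theorem \ref{main1}}\label{proof1}

Invariant forms compute $H^*(M)$, and on them $i_X$ anticommutes with $d$. Hence $i_X$ induces a derivation $D$ of $H^*(M)$ of degree $-1$, with $D^2=0$ and $D[\omega]=a$. On $H^1(M)$ it is evaluation on an orbit. The following lemma does not require formality.

\begin{lemma}\label{ranks}
For every symplectic $S^1$-action on a closed manifold,
\[
b(M^{S^1})\le b(M)-2\rank D\le b(M)-2\rank(a).
\]
If the first inequality is an equality, then the spectral sequence of the Borel fibration degenerates at $E_3$.
\end{lemma}

\begin{proof}
In the Cartan model, this spectral sequence has $E_2=H^*(M)[u]$ and $d_2=\pm uD$. So $E_3$ has rank $b(M)-2\rank D$ over $\R[u]$. By the localization theorem, $E_\infty$ has rank $b(M^{S^1})$. This gives the first inequality.

The part of $E_3$ of positive degree in $u$ is $u\R[u]\otimes(\ker D/\operatorname{im}D)$, which is torsion-free. The first non-zero differential $d_r$ with $r\ge3$ would take values in this part, and would therefore lower the rank. This proves the last statement.

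Since $D$ is a derivation, for $c\in\R$ and $x\in H^*(M)$ we have
\[
D\big(e^{c[\omega]}x\big)=e^{c[\omega]}\,(Dx+c\,ax).
\]
Thus $D$ is conjugate to $D+ca$. It follows that $\rank D=\rank(a+c^{-1}D)$ for every $c\neq0$. For large $c$ the right-hand side is at least $\rank(a)$, which gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Lemma~\ref{ranks}, Lemma~\ref{novikov} and Theorem~\ref{NB},
\[
b(M^{S^1})\le b(M)-2\rank D\le b(M)-2\rank(a)=\beta(a)\le b(M^{S^1}).
\]
So equality holds throughout. This proves the formula and the degeneration, and shows that
\[
b(M^{S^1})=\dim(\ker D/\operatorname{im}D).
\]
Suppose that the orbits are null-homologous. Then $D$ vanishes on $H^1(M)$, so $1\in\ker D$ does not lie in $\operatorname{im}D$. Hence $M^{S^1}\neq\emptyset$. Conversely, if there is a fixed point, then every orbit map is homotopic to a constant map.
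\end{proof}

\begin{proof}[Proof of Corollary \ref{torus}]
Identify $H_1(T,\R)$ with the Lie algebra of $T$. The kernel of the orbit map is a rational subspace, so it is the Lie algebra of a subtorus $T_0$. A circle which fixes a point has null-homologous orbits. Hence the identity component of every stabilizer lies in $T_0$, and every orbit has dimension at least $\dim T/T_0$.

If $T_0$ is non-trivial, choose a circle in $T_0$ with the same fixed point set as $T_0$. This is possible because only finitely many stabilizers occur. By Theorem~\ref{main1} that set is non-empty, and the orbits in it have dimension $\dim T/T_0$.

If the action is locally free, it follows that $H^1(M)\to H^1(T)$ is onto. Then $H^*(M)\to H^*(T)$ is onto, so $b(M)\ge2^{\dim T}$.
\end{proof}

\section{Proof of Theorem \ref{main2}: formality of doubles}\label{doubles}

We begin with a topological criterion.

\begin{proposition}\label{criterion}
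Let $M$ be a closed connected oriented $6$-manifold with $b_1(M)=1$. Let $Y\subset M$ be a closed oriented hypersurface whose dual class $a$ is non-zero. Suppose that every $x\in H^2(M)$ with $ax=0$ restricts to zero on $Y$. Then $M$ is formal.
\end{proposition}

\begin{proof}
Represent $a$ by a closed $1$-form $\eta$ supported in a tubular neighborhood $U$ of $Y$. Choose a basis $x_1,\dots,x_m$ of $H^2(M)$ such that $x_1,\dots,x_k$ is a basis of the kernel of multiplication by $a$. Represent $x_i$ by a closed form $\xi_i$. By hypothesis we can arrange that $\xi_i$ vanishes on $U$ for $i\le k$. Then $\eta\wedge\xi_i=0$ as a form for $i\le k$.

Let $A$ be the free graded commutative algebra on a generator $\mathbf a$ of degree one and the following generators of degree two: $\mathbf x_{i,0}$ for $i\le m$, and $\mathbf x_{i,j}$ for $i\le k$ and $j\ge1$. Define
\[
d\mathbf a=0,\qquad d\mathbf x_{i,0}=0,\qquad d\mathbf x_{i,j}=\mathbf a\,\mathbf x_{i,j-1}\quad(j\ge1).
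\]
This is a minimal algebra. The assignment
\[
\mathbf a\mapsto\eta,\qquad \mathbf x_{i,0}\mapsto\xi_i,\qquad \mathbf x_{i,j}\mapsto0\quad(j\ge1)
\]
defines a morphism $\varphi:A\to\Omega^*(M)$ of differential graded algebras. It induces isomorphisms in degrees at most two. The space $H^3(A)$ has the basis $\mathbf a\,\mathbf x_{i,0}$ with $i>k$, so $\varphi$ is injective on $H^3$. Therefore $\varphi$ extends to a minimal model $\Lambda V\to\Omega^*(M)$ with $\Lambda V^{\le2}=A$.

Take $N^1=0$, and let $N^2$ be spanned by the $\mathbf x_{i,j}$ with $j\ge1$. A closed element of the ideal generated by $N^2$ is sent to the zero form, so it is exact in $\Lambda V$. Thus $M$ is $2$-formal, and Theorem~\ref{FM} applies.
\end{proof}

The manifolds in Theorem~\ref{main2} are doubles of pieces of the following kind.

\begin{definition}\label{block}
A \emph{block} is a compact connected $6$-dimensional $S^1$-manifold $W$ with invariant closed $2$-forms $\rho,\sigma$ and an invariant function $\mu:W\to[0,\ell]$, subject to the following conditions.
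\begin{itemize}
\item[(i)] The boundary has two components, $Y_0=\mu^{-1}(0)$ and $Y_1=\mu^{-1}(\ell)$.
\item[(ii)] We have $i_X\rho=d\mu$ and $i_X\sigma=0$, and $\rho+c\sigma$ is symplectic for every real $c\ne0$.
\item[(iii)] Each $Y_i$ has an invariant collar with coordinate $r=\mu-\mu(Y_i)$. On this collar, $\sigma$ is pulled back from $Y_i$, and $\rho=-d(r\alpha_i)$ for a connection form $\alpha_i$ on $Y_i$.
\end{itemize}
\end{definition}

\begin{proposition}\label{double}
Let $W$ be a block, let $M=W\cup_{\partial W}W'$ be its double, and let $c\ne0$.
\begin{itemize}
\item[(i)] The forms $\rho+c\sigma$ on $W$ and $-\rho+c\sigma$ on $W'$ define an invariant symplectic form $\omega$ on $M$. The action on $(M,\omega)$ is not Hamiltonian.
\item[(ii)] Suppose that $H^1(W)=0$, and that the restriction maps $H^2(W)\to H^2(Y_0)$ and $H^2(W)\to H^2(Y_1)$ have the same kernel. Then $M$ is formal.
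\end{itemize}
\end{proposition}

\begin{proof}
(i) On a doubled collar, extend $r$ to be odd under the reflection. Both forms are then equal to $-d(r\alpha_i)+c\sigma$, so $\omega$ is smooth. It is symplectic on $W'$ because $-\rho+c\sigma=-(\rho-c\sigma)$. The form $i_X\omega$ equals $d\mu$ on $W$ and $-d\mu$ on $W'$. Its integral over a loop which goes from $Y_0$ to $Y_1$ in $W$ and returns in $W'$ is $2\ell\neq0$.

(ii) The Mayer--Vietoris sequence gives $b_1(M)=1$, and the class $a$ dual to $Y_0$ is non-zero. Cutting $M$ along $Y_0$ gives $M'=W\cup_{Y_1}W'$, whose boundary consists of two copies of $Y_0$.

Let $x\in H^2(M)$ satisfy $ax=0$. Up to sign, $ax$ is the image of $x|_{Y_0}$ under the Gysin map $H^2(Y_0)\to H^3(M)$. By the Mayer--Vietoris sequence for $M'$ and a neighborhood of $Y_0$, the class $x|_{Y_0}$ is then the difference of the two boundary values of some class on $M'$. Let $y,y'\in H^2(W)$ be the restrictions of that class to the two copies of $W$. They agree on $Y_1$, so by hypothesis they agree on $Y_0$. Hence $x|_{Y_0}=0$, and Proposition~\ref{criterion} applies.
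\end{proof}

\section{Construction of $6$-dimensional examples}\label{examples}

It remains to construct two blocks which satisfy the hypotheses of Proposition~\ref{double}(ii). Both start from K\"ahler pieces around the fixed points. We first explain how such pieces are completed to a block.

Suppose that $\rho$ is given on the piece $\delta\le\mu\le 2\delta$, which has no fixed points. Suppose that its reduced forms $\rho_t$ are K\"ahler forms of class $tL$ on one K3 surface $S$, possibly with nodes. Put $\kappa=\rho_\delta/\delta$. Since K\"ahler forms in a given class form a convex set, we can continue $\rho_t$ smoothly to $0\le t\le 2\delta$ so that it is K\"ahler of class $tL$ for $t>0$ and equals $t\kappa$ near $t=0$. Now apply Lemma~\ref{regular}, with $\alpha_t$ independent of $t$ near $0$. This extends $\rho$ down to $\mu=0$, with a collar as in Definition~\ref{block}(iii). If $\sigma$ is pulled back from $S$, then $\rho+c\sigma$ is symplectic on this piece for $c\ne0$, by \eqref{square}. We call this \emph{attaching an end}. An upper end is attached in the same way.

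The pieces around the fixed points will carry forms
\[
\rho=\pi^*\kappa+\epsilon\,dd^c\psi ,
\]
where $\pi$ is an invariant holomorphic map to a surface and $\psi$ is an invariant function. The function $\tau=-\epsilon\,d^c\psi(X)$ is a moment map. On a level $\tau\neq0$, the form $\alpha=-\epsilon\,d^c\psi/\tau$ is a connection form, so the reduced class is
\begin{equation}\label{class}
[\kappa]-\tau[d\alpha].
\end{equation}
Wherever $\rho$ is K\"ahler and $\sigma$ is the real part of a closed holomorphic $2$-form, $\rho+c\sigma$ tames the complex structure and is therefore symplectic. We identify neighboring levels by means of the complexified action, which preserves the fibers of $\pi$.

\begin{example}\label{semifree}
Let $K$ be a smooth quartic surface. Let $L$ be the hyperplane bundle, with a Hermitian metric whose Chern form $\kappa$ is K\"ahler. Choose a section $s$ of $L^2$ which vanishes transversally along a smooth connected curve $C$. Put
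\[
Z=\{(x,y)\in L\oplus L: xy=s\},\qquad \pi:Z\to K .
\]
This is a complex manifold. The circle acts with weights $1$ and $-1$ on the two summands. The action on $Z$ is semifree, and its fixed point set is $\{x=y=0\}\cong C$.

Take $\psi=|x|^2+|y|^2$. For small $\epsilon>0$, the form $\rho$ is K\"ahler on the compact set $\big||x|^2-|y|^2\big|\le1$. The moment map $\tau$ is a constant multiple of $|x|^2-|y|^2$, and the reduced spaces are identified with $K$ by $\pi$. A level with $|x|>|y|$ is the circle bundle of the first summand, and a level with $|x|<|y|$ is that of the second. In a disc bundle of $L$, the reduced class decreases at the rate $c_1(L)$ as one moves away from the zero section. So \eqref{class} gives the class $(1-|\tau|)L$.

Put $\mu=1+\tau$ and attach two ends. We obtain a block $W$ with $\ell=2$, together with an invariant map $\pi:W\to K$.

By the Gysin sequence, $H^1(Y_i)=0$ and $H^2(Y_i)=H^2(K)/\R L$. Up to homotopy, $W$ is obtained from $Y_0$ by attaching a $2$-disc bundle over $C$. Hence
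\begin{equation}\label{betti}
H^1(W)=0,\qquad b_2(W)\le b_2(Y_0)+1=b_2(K).
\end{equation}
Let $Y_i^\circ$ be the part of $Y_i$ over $K\setminus C$. The kernel of $H^2(K)\to H^2(Y_i^\circ)$ is spanned by $[C]=2L$ and the Euler class $\pm L$. So $H^2(Y_i)\to H^2(Y_i^\circ)$ is injective. Moreover, $\pi^{-1}(K\setminus C)$ is a product cobordism between $Y_0^\circ$ and $Y_1^\circ$. Therefore a class in $H^2(W)$ vanishes on $Y_0$ if and only if it vanishes on $Y_1$.
\end{example}

\begin{proof}[Proof of Theorem \ref{main2}(i)]
Let $M_1$ be the double of the block in Example~\ref{semifree}. By Proposition~\ref{double}, it is formal and the action is not Hamiltonian. The action is semifree and fixes two copies of $C$.

Let $h\in H^2(M_1)$ be the class of the closed form which equals $\rho$ on $W$ and $-\rho$ on $W'$. Then $[\omega]=h+c\,\pi^*[\sigma]$. Consider the bilinear form $q(x,y)=\int_{M_1}hxy$ on $H^2(M_1)$. A general fiber of $\pi:M_1\to K$ is a torus on which $h$ has integral $\pm4$. So on $\pi^*H^2(K)$ the form $q$ is $\pm4$ times the intersection form of $K$. In particular, $\pi^*$ is injective on $H^2(K)$. Since $\pi$ factors through the folding map $M_1\to W$, it follows from \eqref{betti} that $H^2(W)=\pi^*H^2(K)$.

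The reflection of the double splits $H^2(M_1)$ into the invariant part $H^2(W)$ and the anti-invariant part $H^2(W,\partial W)$. It reverses both $h$ and the orientation, so these parts are $q$-orthogonal. Since $H^1(\partial W)=0$, the anti-invariant part is isomorphic to the kernel of $H^2(W)\to H^2(\partial W)$, which is one-dimensional. It contains $h$, and $q(h,h)=2\int_W\rho^3\neq0$ because $\rho$ is symplectic in the interior of $W$.

Thus $q$ is non-degenerate. For small $c\neq0$, the form $\int_{M_1}[\omega]xy$ is then non-degenerate as well, as required.
\end{proof}

\begin{example}\label{isolated}
We use the notation of Section~\ref{k3}. The local model is $\C^3$ with the $\C^*$-action of weights $(1,1,-2)$. The invariant map
\[
z\mapsto(z_1^2z_3,\;z_1z_2z_3,\;z_2^2z_3)
\]
sends $\C^3$ onto the node $\C^2/\{\pm1\}$. The complement of the $z_3$-axis is a principal $\C^*$-bundle over the minimal resolution of the node, of degree $\pm1$ on the exceptional curve.

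Let $U_j\subset K$ be the preimage of a small ball around the $j$-th node of $Q$. Since the singularity is rational, a holomorphic line bundle on $U_j$ is determined by its degree on $E_j$. As $v\cdot E_j=1$, the principal $\C^*$-bundle $P\to K$ of one of the classes $\pm v$ agrees with the local model over every $U_j$. Add the sixteen $z_3$-axes to $P$. The result is a complex manifold $Z$ with a $\C^*$-action and an invariant holomorphic map $\pi:Z\to Q$. The action has sixteen fixed points. The pull-back to $P$ of the holomorphic $2$-form of $K$ extends over the axes by Hartogs' theorem. Let $\sigma$ be its real part.

Let $\kappa$ be the Fubini--Study form in the hyperplane class. Choose a Hermitian norm $\|\cdot\|$ on $P$. Patch the function $|z|^2$ near the nodes with $\|p\|^2+\|p\|^{-2}$ elsewhere, using a partition of unity on $Q$ which is constant near the nodes. This gives an invariant function $\psi$ on $Z$. It is strictly plurisubharmonic over a neighborhood of the nodes, and strictly subharmonic on the other fibers of $\pi$. The set $|d^c\psi(X)|\le1$ is compact, so $\rho=\pi^*\kappa+\epsilon\,dd^c\psi$ is K\"ahler on it for small $\epsilon>0$.

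Reversing the action if necessary, assume that in the local models $\tau$ is a positive multiple of $|z_1|^2+|z_2|^2-2|z_3|^2$. For $\tau>0$ the reduced space is $K$. By \eqref{class} the reduced class is $L\pm\tau v$, and the sign is positive because $E_j$ has positive area. For $\tau<0$ the reduced space is the orbifold $Q$. Away from the nodes the circle bundle is unchanged. So the reduced class is obtained by replacing $v$ by its component orthogonal to the $E_j$, which is $v+\frac12E=L$. With $\mu=1+\tau$, the reduced classes near $t=1$ are therefore
\[
tL\ \text{ on }Q\quad(t<1),\qquad L+(t-1)v\ \text{ on }K\quad(t>1).
\]

By \eqref{kummer}, the same construction applies to $(Q^*,T_j,L^*,-v)$ in place of $(Q,E_j,L,v)$. Reverse the action on this second piece and put $\mu=3-\tau$. Its reduced classes near $t=3$ are $L^*-(3-t)v=L+(t-1)v$ on $K$ for $t<3$, and $(4-t)L^*$ on $Q^*$ for $t>3$.

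The upper boundary of the first piece and the lower boundary of the second are circle bundles over $K$ with the same real Euler class. Since $H^2(K,\Z)$ is torsion-free, they are isomorphic. Join the reduced K\"ahler forms by a smooth family of K\"ahler forms of class $L+(t-1)v$, which exists by convexity, and apply Lemma~\ref{regular}. Finally attach two ends. We obtain a block $W$ with $\ell=4$, with $32$ fixed points, and with the following reduced spaces.
\[
\begin{array}{lll}
0\le t<1, & Q, & [\rho_t]=tL,\\[0.3em]
1<t<3, & K, & [\rho_t]=L+(t-1)v,\\[0.3em]
3<t\le4, & Q^*, & [\rho_t]=(4-t)L^*.
\end{array}
\]

We have $H^1(Y_0)=0$ by the Gysin sequence, and the fixed points have index $2$ or $4$. Hence $H^1(W)=0$.

Let $x\in H^2(W)$. Its restriction to $\mu^{-1}(2)$ is the pull-back of a class $y\in H^2(K)$, again by the Gysin sequence. Let $Y^\circ$ be the part of $\mu^{-1}(2)$ over $K\setminus\bigcup E_j$. Inside $W$, it is isotopic to the complement in $Y_0$ of the sixteen exceptional orbits. These orbits have codimension four, so $x$ vanishes on $Y_0$ if and only if it vanishes on $Y^\circ$. This happens exactly when $y$ lies in the span of $v$ and the $E_j$. In the same way, $x$ vanishes on $Y_1$ exactly when $y$ lies in the span of $v$ and the $T_j$. By Lemma~\ref{span}, the two conditions agree.
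\end{example}

\begin{proof}[Proof of Theorem \ref{main2}(ii)]
Let $M_2$ be the double of the block in Example~\ref{isolated}. It has $64$ fixed points. By Proposition~\ref{double}, it is formal and the action is not Hamiltonian.
\end{proof}

\end{document}
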